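\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\bfn{{\mathbf n}}\def\bfr{{\mathbf r}}\def\bfw{{\mathbf w}}
\def\bfx{{\mathbf x}}\def\bfy{{\mathbf y}}\def\bfz{{\mathbf z}}
\def\bfalp{{\boldsymbol\alpha}}\def\bfbet{{\boldsymbol\beta}}
\def\bfxi{{\boldsymbol\xi}}\def\bfzet{{\boldsymbol\zeta}}
\def\bfome{{\boldsymbol\omega}}
\def\calA{{\mathcal A}}\def\calF{{\mathcal F}}\def\calP{{\mathcal P}}
\def\calU{{\mathcal U}}\def\calX{{\mathcal X}}\def\calZ{{\mathcal Z}}
\def\dbK{{\mathbb K}}\def\dbN{{\mathbb N}}\def\dbP{{\mathbb P}}
\def\dbQ{{\mathbb Q}}\def\dbR{{\mathbb R}}\def\dbZ{{\mathbb Z}}
\def\grJ{{\mathfrak J}}\def\grL{{\mathfrak L}}\def\grM{{\mathfrak M}}
\def\grm{{\mathfrak m}}\def\grS{{\mathfrak S}}
\def\alp{\alpha}\def\bet{\beta}\def\del{\delta}\def\eps{\varepsilon}
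\def\kap{\kappa}\def\tet{\theta}\def\Tet{\Theta}
\def\le{\leqslant}\def\ge{\geqslant}
\def\d{{\,{\rm d}}}

\begin{document}
\title[Diagonal cubic and quadratic equations]{A diagonal cubic and a diagonal
quadratic equation in eleven variables: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11D72, 11P55, 11L15}
\keywords{Diagonal equations, Hardy-Littlewood method, Weyl sums}

\begin{abstract} We give a short proof of Wooley's theorem that a diagonal cubic form and a
diagonal quadratic form in at least eleven variables have a common non-trivial integral zero,
under the natural local conditions. A single application of the circle method, with a power
saving on the minor arcs, replaces the three applications made in the original proof. We also
recover the lower bound for the number of solutions, and the accompanying moment estimates.
\end{abstract}
\maketitle

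\section{Introduction}
An exponential sum exhibits at best square-root cancellation on average, and so a conventional
use of the circle method calls for more variables than twice the sum of the degrees of the
equations. For one cubic and one quadratic equation this means $11$ variables. Wooley
\cite{Woo2015} reached this limit for diagonal equations, having earlier treated $14$ and then
$13$ variables \cite{Woo1991b, Woo1998}. Our purpose is to give a much shorter proof of his
theorem.

We consider the system
\begin{equation}\label{1.1}
\Tet(\bfx)=a_1x_1^3+\ldots+a_sx_s^3=0,\qquad \Phi(\bfx)=b_1x_1^2+\ldots+b_sx_s^2=0,
\end{equation}
where $a_i$ and $b_i$ are integers, not both zero. Let $m$ be the number of indices with
$b_i=0$, let $n$ be the number with $a_i=0$, and let $l=s-m-n$ be the number with
$a_ib_i\ne0$.

\begin{theorem}\label{theorem1.1}
Suppose that
\begin{enumerate}
\item[(a)] the system \eqref{1.1} has a non-zero real solution;
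\item[(b)] the form $\Phi$ is indefinite;
\item[(c)] $l+m\ge 7$ and $l+n\ge 5$;
\item[(d)] $s\ge 11$.
\end{enumerate}
Then \eqref{1.1} has a non-zero solution in integers.
\end{theorem}

This is \cite[Theorem 1.1]{Woo2015}. It will be deduced from a quantitative statement. Call a
solution of \eqref{1.1} \emph{non-singular} if the Jacobian matrix of $(\Tet,\Phi)$ has rank $2$
there, and let $N(B)$ be the number of integral solutions in $[-B,B]^s$.

\begin{theorem}\label{theorem1.2}
Let $s\ge 11$, $m\le 6$ and $n\le 3$. If \eqref{1.1} has non-singular solutions in $\dbR$ and in
every $\dbQ_p$, then $N(B)\gg B^{s-5}$.
\end{theorem}

For $m\le 5$ this is \cite[Theorem 1.2]{Woo2015}, and the case $m=6$ costs nothing more. Since we
count solutions with a weight, we do not pursue the unweighted asymptotic formula that is noted
in \cite{Woo2015} for certain $m$ and $n$. The remaining theorem of that paper is obtained along
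the way. Write $e(z)=e^{2\pi iz}$, and put
$$f(\bfalp;X)=\sum_{1\le x\le X}e(\alp_2x^2+\alp_3x^3),\qquad
T_u(X)=\int_0^1\!\!\int_0^1|f(\bfalp;X)|^{2u}\d\alp_2\d\alp_3 .$$

\begin{theorem}\label{theorem1.3}
One has $T_u(X)\ll X^{u+\eps}$ for $1\le u\le 4$, and $T_5(X)\ll X^{31/6+\eps}$. For $u>16/3$, one
has $T_u(X)\ll X^{2u-5}$.
\end{theorem}

The argument of \cite{Woo2015} has two stages. The first derives Theorem \ref{theorem1.3} from the
cubic case of Vinogradov's mean value theorem, with the help of an auxiliary application of the
circle method. The second, which fills nine sections, sorts the systems into three types according
to $m$ and $n$, and applies the circle method to each. Two of the types require $\eps$-free moment
estimates from \cite{BW2001a, Vau1986}, and pruning down to arcs whose height is a power of
$\log\log B$. Recently Wooley \cite{Woo2026} has proved the optimal bound
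$T_5(X)\ll X^{5+\eps}$, by combining Vinogradov's mean value theorem with a sharp mean value
theorem for sums in two variables (see \cite{GZK2020}). This shortens the first stage at the price
of a second deep theorem, which we shall not need. It does not address the second stage, where the
trouble is caused by variables that occur in only one equation.

Our simplification rests on three observations. The main one is that eleven of the variables may
be divided into six that occur in $\Tet$, three that occur in $\Phi$, and two that occur in both.
We make the first six smooth, \emph{whether or not they also occur in $\Phi$}. Every mean value
that arises then either factorises into a cubic and a quadratic mean value, or is bounded by $T_5$
or $T_6$, and the three types disappear. Secondly, we impose smoothness through a bounded weight
for which the major arc approximation holds with a power saving. Factors of $X^\eps$ are then
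harmless, and the pruning is reduced to one use of H\"older's inequality. The weight is a variant
of the quasi-smooth set of Br\"udern and Wooley \cite{BW2001b}. Thirdly, the auxiliary circle
method of the first stage can be replaced by one differencing step, in the spirit of Hua's lemma.
We retain from \cite{Woo2015} the identity used in Lemma \ref{lemma2.1} and the shifting argument
of Lemma \ref{lemma3.1}, and we prove both lemmata in full.

Apart from textbook material, the proof of Theorem \ref{theorem1.2} quotes three results, each of
which is also used in \cite{Woo2015}. They are the cubic case \eqref{3.1} of Vinogradov's mean
value theorem, Baker's form of Weyl's inequality (Lemma \ref{lemma3.2}), and the bound \eqref{5.1}
for sums of three smooth cubes. Theorem \ref{theorem1.3} is proved in \S\S2 and 3. In \S4 we reduce
Theorem \ref{theorem1.1} to Theorem \ref{theorem1.2}, and the latter is proved in \S\S5--7. An
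appendix supplies a standard fact about cubic hypersurfaces that is needed in \S4.

A statement containing $\eps$ is asserted for every $\eps>0$. Implicit constants may depend on
$\eps$, on the system \eqref{1.1}, and on any other parameter that has been fixed. We write
$\|\tet\|$ for the distance from $\tet$ to $\dbZ$, and $\oint$ for an integral over a torus
$(\dbR/\dbZ)^k$. Multiplying the coordinates of this torus by non-zero integers preserves its
measure, a fact that we use without further comment.

\section{Auxiliary mean value estimates}
Let $H\ge 2$ be an integer, and define
$$G(\bfalp)=\sum_{|h|\le H}\sum_{1\le z\le H}e(h\alp_1+hz\alp_2+hz^2\alp_3).$$

\begin{lemma}\label{lemma2.1}
One has $\oint|G|^4\d\bfalp\ll H^{4+\eps}$.
\end{lemma}

\begin{proof}
The integral equals $\sum_\bfn\rho(\bfn)^2$, where $\rho(\bfn)$ is the number of solutions of
$$h_1z_1^j+h_2z_2^j=n_j\quad (0\le j\le 2)$$
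with $|h_i|\le H$ and $1\le z_i\le H$. On putting $d=z_1-z_2$, we have
$$n_0n_2-n_1^2=h_1h_2d^2.$$
If $n_0n_2\ne n_1^2$, then the divisor bound leaves $O(H^\eps)$ choices for $h_1,h_2,d$. These
determine $z_2$, through $n_1=n_0z_2+h_1d$ if $n_0\ne0$, and through $n_2=2h_1dz_2+h_1d^2$ if
$n_0=0$. Since $\sum_\bfn\rho(\bfn)\ll H^4$, such $\bfn$ contribute $O(H^{4+\eps})$.

If $n_0n_2=n_1^2$ and $\rho(\bfn)>0$, then one of $h_1,h_2,d$ vanishes in every solution. Hence
$\bfn=h(1,z,z^2)$ for some integers $h,z$ with $|h|\le 2H$ and $1\le z\le H$. When $h\ne0$, we have
$h_1+h_2=h$, and $z_i=z$ whenever $h_i\ne0$, so that $\rho(\bfn)\ll H$. Also
$\rho({\mathbf 0})\ll H^2$. These $\bfn$ therefore contribute $O(H^4)$.
\end{proof}

\begin{lemma}\label{lemma2.2}
One has $\oint|G|^6\d\bfalp\ll H^{7+\eps}$.
\end{lemma}

\begin{proof}
Cauchy's inequality in $h$, followed by Weyl differencing in $z$, gives
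$$|G(\bfalp)|^2\ll H^3+H\sum_{1\le h,d\le H}\min\{H,\|2hd\alp_3\|^{-1}\}.$$
The Fej\'er kernel $\sum_{|t|<L}(1-|t|/L)e(t\tet)$ is non-negative, and is $\gg L$ when
$\|\tet\|\le 1/(2L)$. Summing these kernels over $L=1,2,4,\ldots$ with $L\le H$, we obtain
$$\min\{H,\|\tet\|^{-1}\}\ll\sum_{|t|\le H}c_te(t\tet),\quad\text{where}\quad 0\le c_t\ll\log H.$$
We separate the term $t=0$, and find that $|G(\bfalp)|^2\ll H^{3+\eps}+H|W(\alp_3)|$, where
$$W(\tet)=\sum_{1\le h,d\le H}\ \sum_{0<|t|\le H}c_te(2hdt\tet).$$
According as the first or the second term is the larger, we deduce that
\begin{equation}\label{2.1}
|G(\bfalp)|^6\ll H^{3+\eps}|G(\bfalp)|^4+H^2|W(\alp_3)|^2|G(\bfalp)|^2.
\end{equation}
By orthogonality and the divisor bound,
$$\int_0^1|W(\tet)|^2\d\tet\ll H^{3+\eps}\quad\text{and}\quad
\int_0^1\!\!\int_0^1|G(\bfalp)|^2\d\alp_1\d\alp_2\ll H^2,$$
the latter uniformly in $\alp_3$. Now integrate \eqref{2.1} and apply Lemma \ref{lemma2.1}.
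\end{proof}

\section{Mean value estimates for the Weyl sum}
The cubic case of Vinogradov's mean value theorem \cite[Theorem 1.1]{Woo2016} states that
\begin{equation}\label{3.1}
\oint|F(\bfalp;X)|^{12}\d\bfalp\ll X^{6+\eps},\quad\text{where}\quad
F(\bfalp;X)=\sum_{1\le x\le X}e(\alp_1x+\alp_2x^2+\alp_3x^3).
\end{equation}

\begin{lemma}\label{lemma3.1}
One has $T_4(X)\ll X^{4+\eps}$, $T_5(X)\ll X^{31/6+\eps}$ and $T_6(X)\ll X^{7+\eps}$.
\end{lemma}

\begin{proof}
We may suppose that $X\in\dbN$. Take $H=6X$ and $u\in\{4,5,6\}$. Then $T_u(X)$ counts the
solutions of $\sum_{i\le u}(x_i^j-y_i^j)=0$ $(j=2,3)$ with $1\le x_i,y_i\le X$. For such a
solution, the integer $h=\sum_{i\le u}(x_i-y_i)$ satisfies $|h|\le H$, and for each $z$ with
$1\le z\le H$ we have
$$\sum_{i\le u}\bigl((x_i+z)^j-(y_i+z)^j\bigr)=jhz^{j-1}\quad(1\le j\le 3).$$
Thus orthogonality, H\"older's inequality and \eqref{3.1} give
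$$HT_u(X)\le\oint|F(\bfalp;7X)|^{2u}G(-\alp_1,-2\alp_2,-3\alp_3)\d\bfalp
\ll X^{u+\eps}\|G\|_{6/(6-u)},$$
where $\|\cdot\|_p$ is the $L^p$ norm. The three bounds follow, since Lemmata \ref{lemma2.1} and
\ref{lemma2.2} show that $\|G\|_3\le\|G\|_4\ll X^{1+\eps}$ and $\|G\|_6\ll X^{7/6+\eps}$, while
$\|G\|_\infty\ll X^2$.
\end{proof}

From now on $P$ is a large number, and $f(\bfalp)=f(\bfalp;P)$. We require some standard facts
about the points at which $f$ is large. The first is a case of \cite[Theorem 5.1]{Bak1986}.

\begin{lemma}[Baker]\label{lemma3.2}
Fix $\nu>0$, and suppose that $|f(\bfalp)|\ge Y\ge P^{3/4+\nu}$, with $P$ sufficiently large. Then
there are $q\in\dbN$ and $r_2,r_3\in\dbZ$ with $(q,r_2,r_3)=1$,
$$q\le P^\nu(P/Y)^3\quad\text{and}\quad |q\alp_j-r_j|\le P^{\nu-j}(P/Y)^3\quad(j=2,3).$$
\end{lemma}

Next, put
$$S(q,\bfr)=q^{-1}\sum_{x=1}^qe\bigl((r_2x^2+r_3x^3)/q\bigr)\quad\text{and}\quad
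v(\bfbet)=\int_0^1e(\bet_2t^2+\bet_3t^3)\d t .$$
Suppose that $\alp_j=r_j/q+\bet_jP^{-j}$ $(j=2,3)$, and that $d\le P$ is a natural number coprime
to $q$. Then $S(q,(d^2r_2,d^3r_3))=S(q,\bfr)$, and the usual approximation by partial summation
\cite[Theorem 7.2]{Vau1997} gives
\begin{equation}\label{3.2}
f\bigl((d^2\alp_2,d^3\alp_3);P/d\bigr)=(P/d)S(q,\bfr)v(\bfbet)
+O\bigl(q(1+|\bet_2|+|\bet_3|)\bigr).
\end{equation}
As in \cite[\S8]{Woo2015}, we use the multiplicative function $\kap$ with $\kap(p)=p^{-1/2}$ and
$\kap(p^h)=p^{-h/3}$ $(h\ge2)$. When $(q,r_2,r_3)=1$, one has
\begin{equation}\label{3.3}
S(q,\bfr)\ll q^\eps\kap(q)\quad\text{and}\quad v(\bfbet)\ll(1+|\bet_2|+|\bet_3|)^{-1/3}.
\end{equation}
The second bound is \cite[Theorem 7.3]{Vau1997}. For the first, factorise $S(q,\bfr)$ by the
Chinese remainder theorem. Apply Weil's bound $|S(p,\bfr)|\le 2p^{-1/2}$
\cite[Chapter II]{Sch1976} at the primes dividing $q$ exactly once, and Hua's bound
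$S(q,\bfr)\ll q^{\eps-1/3}$ \cite[Theorem 7.1]{Vau1997} to the remaining factor.

\begin{lemma}\label{lemma3.3}
Fix $\nu>0$ and $t\ge 31/4$. Let $\grL$ be the set of $\bfalp\in[0,1)^2$ with
$|f(\bfalp)|\ge P^{3/4+\nu}$. Then $\int_\grL|f|^t\d\bfalp\ll P^{t-5}$.
\end{lemma}

\begin{proof}
Let $\bfalp\in\grL$, and apply Lemma \ref{lemma3.2} with $Y=P^{3/4+\nu}$. We have $0\le r_j\le q$,
and the error term in \eqref{3.2} with $d=1$ is $O(P^{3/4})$. This is at most
$\frac12|f(\bfalp)|$, so that $|f(\bfalp)|\le 2P|S(q,\bfr)v(\bfbet)|$. By \eqref{3.3}, it follows
that
$$\int_\grL|f|^t\d\bfalp\ll P^{t-5}\sum_{q=1}^\infty q^{2+\eps}\kap(q)^t
\int_{\dbR^2}(1+|\bet_2|+|\bet_3|)^{-t/3}\d\bfbet .$$
The integral converges because $t>6$. The series converges for small $\eps$, since its Euler
factors are $1+O(p^{2\eps-7/6})$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{theorem1.3}]
The first two assertions follow from Lemma \ref{lemma3.1} and H\"older's inequality. If $u>16/3$,
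then on treating $\grL$ and its complement separately we get
$$T_u(P)\ll P^{2u-5}+P^{(3/4+\nu)(2u-10)}P^{31/6+\eps}.$$
As $\frac34(2u-10)+\frac{31}{6}<2u-5$, it suffices to take $\nu$ and $\eps$ small.
\end{proof}

\section{Preliminary reductions}
In this section we deduce Theorem \ref{theorem1.1} from Theorem \ref{theorem1.2}. Reductions of
this kind go back to \cite[\S6]{Woo1991b}; we include proofs for completeness. Three existence
theorems are needed.
\begin{itemize}
\item An indefinite rational quadratic form in at least five variables has a non-trivial rational
zero (Meyer; see \cite[Chapter IV]{Ser1973}).
\item A diagonal rational cubic form in at least seven variables has a non-trivial rational zero
(Baker \cite{Bak1989}).
\item When $s\ge11$, the system \eqref{1.1} has a non-zero solution in every $\dbQ_p$
(Wooley \cite{Woo1991a}).
\end{itemize}
Write $I=\{i:a_i\ne0\}$ and $J=\{i:b_i\ne0\}$.

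\begin{lemma}\label{lemma4.1}
Assume conditions {\rm (a)--(d)}. If \eqref{1.1} has no non-zero rational solution, then it has
non-singular solutions in $\dbR$ and in every $\dbQ_p$.
\end{lemma}

\begin{proof}
Let $\dbK$ be one of these fields. There is a non-zero solution $\bfxi\in\dbK^s$, and we may
suppose it singular. Then $3\lambda a_i\xi_i^2=2\mu b_i\xi_i$ for all $i$, with
$\lambda,\mu\in\dbK$ not both zero. If $\lambda\mu\ne0$, then every non-zero coordinate has
$a_ib_i\ne0$ and $\xi_i=2\mu b_i/(3\lambda a_i)$. Thus $\bfxi$ is proportional to a rational
solution, contrary to hypothesis.

If $\lambda=0$, then $\xi_i=0$ for $i\in J$. By (b), (c) and Meyer's theorem, the form $\Phi$ has a
rational zero $\bfz\ne{\mathbf 0}$ supported on $J$. Choose $j$ with $\xi_j\ne0$, and take
$t\in\dbK^\times$ close to $0$. In the vector $\bfxi+t\bfz$, replace the coordinate $\xi_j$ by
$$\xi_j\bigl(1-t^3\Tet(\bfz)/(a_j\xi_j^3)\bigr)^{1/3}\in\dbK^\times .$$
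Since $b_j=0$, the result is a solution of \eqref{1.1}. It is non-singular, because the columns of
the Jacobian matrix with indices $j$ and $i$ are independent whenever $z_i\ne0$. If $\mu=0$, we
interchange the roles of the two forms, using a zero of $\Tet$ supported on $I$, which exists by
(c) and Baker's theorem, and a square root in place of the cube root.
\end{proof}

At a non-singular real solution, some $2\times2$ minor of the Jacobian matrix is non-zero. The two
corresponding coordinates are non-zero, and by the implicit function theorem the others may be
perturbed at will. So there is then a non-singular real solution \emph{with no zero coordinate}.

\begin{lemma}\label{lemma4.2}
Assume {\rm (c)}, and suppose that \eqref{1.1} has a non-singular real solution. If $m\ge7$ or
$n\ge4$, then \eqref{1.1} has a non-zero rational solution.
\end{lemma}

\begin{proof}
If $m\ge7$, apply Baker's theorem to the variables absent from $\Phi$, and set the others equal to
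zero. Suppose that $n\ge4$, and let $D(\bfw)$ be the part of $\Phi$ involving the variables absent
from $\Tet$. It suffices to find a rational zero $\bfy\ne{\mathbf 0}$ of $\Tet$, supported on $I$,
for which the form $\Phi(\bfy)t^2+D(\bfw)$ in $n+1\ge5$ variables is indefinite. For this form then
has a non-trivial rational zero, and $t\bfy+\bfw$ solves \eqref{1.1}. If $D$ is indefinite, any
$\bfy$ given by Baker's theorem will serve. If $D$ is definite, take a real solution of \eqref{1.1}
with no zero coordinate. Its part supported on $I$ is a real zero of $\Tet$ at which $\Phi$ has the
sign opposite to that of $D$. By Lemma \ref{lemma8.1} below, there is a rational zero with the same
property.
\end{proof}

By these two lemmata, in proving Theorem \ref{theorem1.1} we may assume the hypotheses of Theorem
\ref{theorem1.2}. The latter theorem then supplies a non-zero integral solution.

\section{Auxiliary estimates for a weighted count}
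Assume henceforth the hypotheses of Theorem \ref{theorem1.2}. Since $l\ge(6-m)+(3-n)+2$, we may
label the variables so that
$$a_i\ne0\quad(1\le i\le6),\qquad b_j\ne0\quad(7\le j\le9),\qquad a_kb_k\ne0\quad(10\le k\le s).$$
Take a non-singular real solution $\bfxi$ with no zero coordinate. By rescaling, and replacing
$(x_i,a_i)$ by $(-x_i,-a_i)$ where necessary, we arrange that $\bfxi\in(0,1)^s$.

Let $\calA(P,R)$ be the set of natural numbers up to $P$ with no prime factor exceeding $R$, and
put $\del=10^{-4}$. By \cite[Theorem 1.2]{Woo2000}, there is a number $\eta>0$ for which
\begin{equation}\label{5.1}
\#\{\bfx\in\calA(P,P^\eta)^6:x_1^3+x_2^3+x_3^3=x_4^3+x_5^3+x_6^3\}\ll P^{13/4-5\del}.
\end{equation}
Fix an integer $K\ge3$ with $2/(K+2)\le\eta$, and let $\calP$ be the set of primes $p$ with
$P^{1/(K+2)}<p\le P^{1/(K+1)}$. For $1\le x\le P$, let $w(x)$ be the number of representations
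$$x=p_1\cdots p_Ky\qquad(p_1,\ldots,p_K\in\calP,\ y\in\dbN).$$
At most $K+1$ primes of $\calP$ divide $x$, so $w(x)\le(K+1)^K$. Also $y\le P^{2/(K+2)}$, so $w$ is
supported on $\calA(P,P^\eta)$. By Mertens' theorem,
\begin{equation}\label{5.2}
\Lambda=\Bigl(\sum_{p\in\calP}\frac1p\Bigr)^K\longrightarrow
\Bigl(\log\frac{K+2}{K+1}\Bigr)^K>0\quad(P\to\infty).
\end{equation}
Define
$$f_i(\bfalp)=f(b_i\alp_2,a_i\alp_3),\qquad
g_i(\bfalp)=\sum_{1\le x\le P}w(x)e(b_i\alp_2x^2+a_i\alp_3x^3),$$
and put $\calF=g_1\cdots g_6f_7\cdots f_s$. As $w$ is non-negative and bounded, orthogonality shows
that
\begin{equation}\label{5.3}
N(P)\gg\oint\calF(\bfalp)\d\bfalp .
\end{equation}
The next lemma is the only place in the minor arc analysis at which vanishing coefficients
require attention.

\begin{lemma}\label{lemma5.1}
When $1\le i\le6$ and $7\le j\le s$, one has
$$\oint|g_i|^6|f_j|^4\d\bfalp\ll P^{21/4-2\del}\quad\text{and}\quad
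\oint|g_i|^8|f_j|^4\d\bfalp\ll P^{7+\eps}.$$
\end{lemma}

\begin{proof}
We have $a_ib_j\ne0$. By orthogonality, \eqref{5.1} and Hua's lemma \cite[Lemma 2.5]{Vau1997},
$$\int_0^1|g_i|^6\d\alp_3\ll P^{13/4-5\del},\qquad\int_0^1|g_i|^8\d\alp_3\ll P^{5+\eps},\qquad
\int_0^1|f_j|^4\d\alp_2\ll P^{2+\eps},$$
in each case uniformly in the other variable. If $b_i=0$, then $g_i$ is independent of $\alp_2$,
and both claims follow on integrating first over $\alp_2$. If $a_j=0$, we integrate first over
$\alp_3$ instead. Otherwise $a_i,b_i,a_j,b_j$ are all non-zero. For $u=3,4$, orthogonality then
gives
$$\oint|g_i|^{2u}|f_j|^4\d\bfalp\le\oint\bigl(|g_i|^{2u+4}+|f_j|^{2u+4}\bigr)\d\bfalp
\ll T_{u+2}(P).$$
Since $31/6<21/4-2\del$, Lemma \ref{lemma3.1} completes the proof.
\end{proof}

\section{The minor arc contribution}
Put $\sigma=1/(10K)$ and $Q=P^\sigma$. Let $\grM$ be the union of the disjoint boxes
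$$\grM(q,\bfr)=\{\bfalp\in(\dbR/\dbZ)^2:\|\alp_j-r_j/q\|\le QP^{-j}\ (j=2,3)\},$$
with $1\le r_2,r_3\le q\le Q$ and $(q,r_2,r_3)=1$, and let $\grm$ be its complement. We claim that
\begin{equation}\label{6.1}
|f_k(\bfalp)|\le PQ^{-1/4}\qquad(\bfalp\in\grm,\ k\ge10).
\end{equation}
If not, then Lemma \ref{lemma3.2} with $Y=PQ^{-1/4}$ and $\nu=\sigma/8$ provides $q\le Q^{7/8}$
with $\|qb_k\alp_2\|\le QP^{-2}$ and $\|qa_k\alp_3\|\le QP^{-3}$. But $1\le q|a_kb_k|\le Q$, and so
$\bfalp\in\grM$, a contradiction.

\begin{lemma}\label{lemma6.1}
There is a number $\tau>0$ for which $\int_\grm|\calF|\d\bfalp\ll P^{s-5-\tau}$.
\end{lemma}

\begin{proof}
We bound $f_{12},\ldots,f_s$ trivially, and replace each of the other factors by the largest in
its group. It then suffices to show that
$$\int_\grm|g_i|^6|f_j|^3|f_k|^2\d\bfalp\ll P^{6-\tau}$$
whenever $1\le i\le6$, $7\le j\le9$ and $10\le k\le11$. Where $|f_k|<P^{3/4+\del}$, the integrand
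is at most
$$P^{3/4+\del}|g_i|^6\bigl(|f_j|^4+|f_k|^4\bigr),$$
and by Lemma \ref{lemma5.1} this region contributes $O(P^{6-\del})$. Let $\grL_k$ be the rest of
$\grm$. From \eqref{6.1} and Lemma \ref{lemma3.3}, we have
$$\int_{\grL_k}|f_k|^8\d\bfalp\le(PQ^{-1/4})^{1/4}\int_{\grL_k}|f_k|^{31/4}\d\bfalp
\ll P^3Q^{-1/16}.$$
By H\"older's inequality and Lemma \ref{lemma5.1}, the contribution of $\grL_k$ is therefore at
most
$$\Bigl(\oint|g_i|^8|f_j|^4\d\bfalp\Bigr)^{3/4}\Bigl(\int_{\grL_k}|f_k|^8\d\bfalp\Bigr)^{1/4}
\ll P^{6+\eps}Q^{-1/64}.\qedhere$$
\end{proof}

\section{The major arc contribution}
Write $S_i=S(q,(b_ir_2,a_ir_3))$ and $v_i=v(b_i\bet_2,a_i\bet_3)$, and put
$$U(q,\bfr)=S_1\cdots S_s,\qquad V(\bfbet)=v_1\cdots v_s,\qquad
A(q)=\sum_{\substack{1\le r_2,r_3\le q\\ (q,r_2,r_3)=1}}U(q,\bfr).$$
Let $\bfalp\in\grM(q,\bfr)\subseteq\grM$, say $\alp_j=r_j/q+\bet_jP^{-j}$ with $|\bet_j|\le Q$.
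Every prime in $\calP$ exceeds $Q$. We may therefore apply \eqref{3.2} with $d=1$, and also with
$d=p_1\cdots p_K$ for each of the at most $P^{K/(K+1)}$ tuples in $\calP^K$. This gives
$$f_i=PS_iv_i+O(Q^2)\quad\text{and}\quad g_i=\Lambda PS_iv_i+O(Q^2P^{K/(K+1)}).$$
Since $\grM$ has measure $O(Q^5P^{-5})$, it follows that
\begin{equation}\label{7.1}
\int_\grM\calF\d\bfalp=\Lambda^6P^{s-5}\sum_{q\le Q}A(q)\int_{[-Q,Q]^2}V(\bfbet)\d\bfbet
+O(Q^7P^{s-5-1/(K+1)}).
\end{equation}
The error term is $o(P^{s-5})$, because $7\sigma<1/(K+1)$ for $K\ge3$.

\begin{lemma}\label{lemma7.1}
The integral $\grJ=\int_{\dbR^2}V(\bfbet)\d\bfbet$ converges absolutely, and $\grJ>0$.
\end{lemma}

\begin{proof}
We have $a_i\ne0$ for $i\le6$ and $b_i\ne0$ for $i\ge7$, so that \eqref{3.3} gives
$$V(\bfbet)\ll(1+|\bet_3|)^{-2}(1+|\bet_2|)^{-5/3}.$$
Thus $V$ is integrable. It is the Fourier transform of the image $\mu$ of Lebesgue measure on
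$[0,1]^s$ under the map $(\Phi,\Tet)$. Hence $\mu$ has a continuous density, whose value at the
origin is $\grJ$. The map is a submersion at its zero $\bfxi\in(0,1)^s$, and so
$\mu([-t,t]^2)\gg t^2$ for small $t>0$. Therefore $\grJ>0$.
\end{proof}

\begin{lemma}\label{lemma7.2}
The series $\grS=\sum_{q\ge1}A(q)$ converges absolutely, and $\grS>0$.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, $A(q)$ is multiplicative. Let $q=p^h$ and $(q,r_2,r_3)=1$, and
put $q_j=q/(q,r_j)$. After common factors are cancelled, the sum $S_i$ has a modulus $q'$ dividing
$q$, with $q_3\mid a_iq'$ and $q_2\mid b_iq'$. Since $p^{-1/2}\le\kap(p^{t+1})/\kap(p^t)\le1$ for
all $t\ge0$, we see from \eqref{3.3} that
$$S_i\ll q^\eps\kap(q_3)\quad(a_i\ne0),\qquad S_i\ll q^\eps\kap(q_2)\quad(b_i\ne0).$$
If $q_3=q$, then $U(q,\bfr)\ll q^\eps\kap(q)^8$, as at least eight of the $a_i$ are non-zero.
Otherwise $q_2=q$, and $U(q,\bfr)\ll q^\eps\kap(q_3)^6\kap(q)^5$. At most $qq_3$ pairs $\bfr$
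correspond to a given $q_3$, and $q_3\kap(q_3)^6\le1$. Hence
$$A(q)\ll q^\eps\bigl(q^2\kap(q)^8+q\kap(q)^5\bigr).$$
This is $O(q^{\eps-3/2})$ when $h=1$, and $O(q^{\eps-2/3})$ when $h\ge2$. Consequently
$\sum_{h\ge1}|A(p^h)|\ll p^{-5/4}$, and $\grS$ converges absolutely to $\prod_p\chi_p$, where
$\chi_p=\sum_{h\ge0}A(p^h)=1+O(p^{-5/4})$.

By orthogonality, one has $\chi_p=\lim_{h\to\infty}p^{h(2-s)}M(p^h)$, where $M(q)$ is the number of
solutions of \eqref{1.1} modulo $q$. Hensel's lemma, applied at a non-singular solution in
$\dbZ_p^s$, gives $M(p^h)\gg_pp^{h(s-2)}$. So every $\chi_p$ is positive, and $\grS>0$.
\end{proof}

On combining \eqref{7.1} with Lemmata \ref{lemma6.1}, \ref{lemma7.1} and \ref{lemma7.2}, we obtain
$$\oint\calF\d\bfalp=\bigl(\Lambda^6\grS\grJ+o(1)\bigr)P^{s-5}.$$
By \eqref{5.2} and \eqref{5.3}, it follows that $N(P)\gg P^{s-5}$. This proves Theorem
\ref{theorem1.2}, and with it Theorem \ref{theorem1.1}.

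\section{Appendix: real density on a diagonal cubic}
The following fact was used in Lemma \ref{lemma4.2}. It is well known in substance (compare
\cite{SD2001} for surfaces). We quote the theorem of Segre and Koll\'ar \cite[Theorem 1]{Kol2002},
that a smooth cubic hypersurface over $\dbQ$ of dimension at least $2$ is unirational over $\dbQ$
whenever it has a rational point.

\begin{lemma}\label{lemma8.1}
Let $r\ge7$, let $c_1,\ldots,c_r$ be non-zero integers, and let $\calX\subset\dbP^{r-1}$ be the
hypersurface $c_1x_1^3+\ldots+c_rx_r^3=0$. Then $\calX(\dbQ)$ is dense in $\calX(\dbR)$.
\end{lemma}

\begin{proof}
Let $\calZ$ be the closure of $\calX(\dbQ)$ in $\calX(\dbR)$. By Baker's theorem and the theorem
just quoted, there is a dominant rational map over $\dbQ$ from an affine space to $\calX$. It is a
submersion at some real point, so $\calZ$ contains a non-empty open subset $\calU$ of
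$\calX(\dbR)$.

For $\bfxi,\bfzet\in\calX(\dbR)$, put $L_1=\sum c_i\xi_i^2\zeta_i$ and $L_2=\sum c_i\xi_i\zeta_i^2$.
The condition $L_1L_2\ne0$ says that the two points span a line meeting $\calX$ in exactly three
distinct points, and the third is then $\bfxi*\bfzet=L_2\bfxi-L_1\bfzet$. This operation is
continuous and preserves rational points. Hence it preserves $\calZ$ wherever it is defined.

Let $\bfxi\in\calZ$. Neither $L_1$ nor $L_2$, as a form in $\bfzet$, vanishes identically on the
irreducible cubic $\calX$, and $\calU$ is Zariski dense in $\calX$. So $\bfome=\bfxi*\bfzet$ is
defined for some $\bfzet\in\calU$, and $\bfome\in\calZ$. For $\bfxi'\in\calX(\dbR)$ near $\bfxi$,
the point $\bfome*\bfxi'$ is near $\bfzet$, and thus lies in $\calU$. Hence
$\bfxi'=\bfome*(\bfome*\bfxi')\in\calZ$. It follows that $\calZ$ is both open and closed. Finally,
$\calX(\dbR)$ is connected, since cubing the coordinates maps it homeomorphically onto a real
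projective hyperplane. Thus $\calZ=\calX(\dbR)$.
\end{proof}

\end{document}
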